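# A short proof of Fiedler's theorem on the HOMFLYPT one-cocycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiedler constructed a 1-cocycle on the space of string links with values in the HOMFLYPT skein module. It has the scan property and represents a non-trivial cohomology class. We give a short proof by showing that all the skein theory in his formula comes from the coboundary of one explicit function of diagrams. What remains is an integer cochain, for which all the tetrahedron equations reduce to one three-row table. The printed term for Reidemeister I moves needs a correction, which we show is unique up to a coboundary. We also prove Fiedler's conjectured formula for the rotation loop.

## 1. Introduction

Let $T$ be a string link and let $M_T$ be the space of smooth string links isotopic to it. Fiedler assigns an element of the HOMFLYPT skein module to each Reidemeister move. His main theorem [F1, Theorem 4] says that the resulting cochain $\bar R$ is a 1-cocycle on $M_T$, has the scan property, and is cohomologically non-trivial already for long knots.

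**Previous work.** The proof in [F1] splits $\bar R$ into two parts. For each part it checks 24 global tetrahedron equations, a system of "cube equations" and the cusp strata. For the quantum part these are skein calculations. Strata of codimension three are used to reach all 48 local types of quadruple point. The related cocycles of [F2, Chapter 6] and [FZ] rest on the same method. I know of no other proof.

Scalar 1-cocycles of long knots were constructed by Teiblum and Turchin, Vassiliev, Sakai, Mortier and Zhang; see [T, V, S, M1, M2, Z]. None of their results on cocycles is used here.

**What is new.** The proof rests on the identity
$$\bar R=d\Phi-\delta P_T\,\alpha .$$
Here $\Phi$ is a weighted sum of the smoothings of a diagram at single crossings, $P_T$ is the HOMFLYPT invariant, and $\alpha$ is integer valued. Consequently no cocycle equation has to be checked in the skein module. For $\alpha$, one determinant handles all local types of quadruple point, so codimension three is not needed. The scan property follows from a direct count.

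We also obtain two statements left open in [F1]. The value of $\bar R$ on every loop is an integer multiple of $\delta P_T$ (Remark 2 and Question 1 there). Its value on the rotation loop of any long knot $K$ is $-\delta v_2(K)P_K$ (Conjecture 1 there).

**A necessary correction.** With the term printed in [F1] for moves I, the cochain is not a cocycle. We keep the terms for moves II and III and correct that one term. Section 8 gives a counterexample to the printed version and proves that the correction is unique up to a coboundary.

**Standard input.** We use the HOMFLYPT skein module, the Polyak–Viro formula for $v_2$ [PV], and, as [F1] does, the following local classification.

**Higher Reidemeister theorem** ([D], [FK]; see also [Z, §3.1]). *A generic path in $M_T$ is a finite sequence of Reidemeister moves and planar isotopies. Homotopic generic paths differ by cancelling a move against its reverse and by inserting meridians of six singularities of the projection:*

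1. *two simultaneous moves in disjoint discs;*
2. *a cubic tangency;*
3. *a ramphoid cusp;*
4. *a cusp with a transverse branch;*
5. *a tangency with a transverse branch;*
6. *a quadruple point.*

The meridians are described in Section 5.

## 2. The cochain and the theorem

The components of $T$ are oriented. As in [F1], choose an abstract closure of $T$ to an oriented circle and a point at infinity in $\partial T$. These choices order the points of $T$ linearly, and we write $<$ for this order. We write $[Q]=1$ if the statement $Q$ holds and $[Q]=0$ otherwise.

### Weights

A crossing $c$ has an under-point $u_c$, an over-point $o_c$ and a sign $\varepsilon_c$. It has *type 0* if $o_c<u_c$ and *type 1* otherwise. For points $x,y,t$ of $T$ and a crossing $f$, put
$$\lambda(x,y)=\sum_r\varepsilon_r\,[x<o_r<y<u_r],\qquad \lambda_f=\lambda(u_f,o_f),\qquad F(t)=\sum_f\varepsilon_f\lambda_f\,[u_f<t].$$
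Only crossings of type 0 are counted by $\lambda$, and $\lambda_f=0$ if $f$ has type 0. For a long knot $K$, the function $F$ is $0$ at the start. At the end it is $v_2(K)$, by the Polyak–Viro formula.

### Smoothings

The skein module is spanned over $\mathbb Z[v^{\pm1},z^{\pm1}]$ by the regular isotopy classes $\langle D\rangle$ of oriented diagrams with boundary $\partial T$. The relations are:

- $\langle D_+\rangle-\langle D_-\rangle=z\langle D_0\rangle$;
- a curl of sign $\varepsilon$ gives a factor $v^{\varepsilon}$;
- a disjoint circle gives a factor $\delta=(v-v^{-1})/z$.

For a diagram $D$ of $T$ with writhe $w$, let $D_c$ be its oriented smoothing at $c$. Put
$$P=P_T=v^{-w}\langle D\rangle,\qquad S_c=v^{-w}\langle D_c\rangle .$$

### Moves

A *cochain* assigns a value to each Reidemeister move and the opposite value to its reverse. So for moves I and II we specify only the *births*, which create crossings. A move II is *direct* if the tangent branches point the same way, and *inverse* otherwise.

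In a move III, let $l,m,h$ be the lowest, middle and highest points of $T$ over the triple point. The same letters denote their branches. "Order $lhm$" means $l<h<m$, and so on. In a move II, let $l,h$ be the lower and upper points over the tangency. Expressions such as $\lambda(l,h)$ are evaluated at the singular moment, so they do not count the crossings of the move itself.

Name the crossings of a move III as follows:
$$a:\ m\text{ over }l,\qquad d:\ h\text{ over }l,\qquad b:\ h\text{ over }m .$$
The *sign* of the move is $\eta=\varepsilon_a\varepsilon_b\operatorname{sgn}(o_a-u_b)$, read after the move. Put
$$\kappa=0\ \text{ if }\ \varepsilon_b=\varepsilon_d=-\varepsilon_a,\qquad \kappa=\varepsilon_b\ \text{ otherwise.}$$

### The cochain

Fiedler's cochain is $\bar R=R-\delta P\,V$, where
$$R=\begin{cases}
\varepsilon_c\,(v^{-\varepsilon_c}-1)\,F(o_c)\,\delta P&\text{I, birth of } c\text{ of type }0,\\
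F(o_{c_+})\,(S_{c_+}-S_{c_-})&\text{II, birth of }c_+,c_-\text{ of type }0,\\
[h<l]\,\varepsilon_dF(o_d)\,(S'_d-S_d)+[m<l]\,\eta\,\lambda_b\,S_a&\text{III},
\end{cases}\tag{1}$$
$$V=\begin{cases}
\lambda(l,h)&\text{II, direct birth},\\
\eta\,\lambda(l,h)&\text{III, order }lmh,\\
-\eta\,\big(\lambda(l,h)+\lambda(h,m)+\kappa\big)&\text{III, order }lhm .
\end{cases}\tag{2}$$
All other values are $0$. The crossing $c_\pm$ has sign $\pm1$. In the last line of (1), $S'_d$ is read after the move, and the weights and other smoothings are read before it. The first line of (1) is the corrected term. Section 8 translates these formulas into the notation of [F1].

Define a function of diagrams by
$$\Phi(D)=\sum_{c\text{ of type }0}\varepsilon_c\,F(o_c)\,S_c ,$$
and put $d\Phi=\Phi(D')-\Phi(D)$ for a move from $D$ to $D'$. Let $\alpha$ be the integer cochain that equals $V$, except that it takes the value $\varepsilon_cF(o_c)$ on a move I creating a crossing $c$ of type 0.

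**Theorem.** *For every string link $T$, abstract closure and point at infinity:*

**(a)** *$\bar R=d\Phi-\delta P\,\alpha$, and $\alpha$ is a 1-cocycle on $M_T$. Hence $\bar R$ is a 1-cocycle, and its value on any loop is an integer multiple of $\delta P$.*

**(b)** *$\bar R$ has the scan property: its value on a move does not change when a branch is passed under that move to the other side.*

**(c)** *For every long knot $K$, $\ \bar R(\operatorname{rot}K)=-\delta\,v_2(K)\,P_K$. So the class of $\bar R$ is non-zero whenever $v_2(K)\neq0$, for example for the trefoil.*

## 3. Two lemmas

Near a transverse multiple point we may replace the branches by lines
$$L_i=\{p:\det(e_i,p)=\gamma_i\},$$
directed by $e_i$ and numbered by increasing height. Put $E_{ij}=\det(e_i,e_j)$. For $j>i$, the crossing of $L_j$ over $L_i$ has sign $\operatorname{sgn}E_{ji}$.

Let $\Delta_{ijk}$ be the determinant with rows $(e_i,\gamma_i)$, $(e_j,\gamma_j)$, $(e_k,\gamma_k)$. It is invariant under translations of the plane, and it vanishes exactly when the three lines are concurrent.

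**Lemma 1.** *On either side of a move III,*
$$\varepsilon_a\varepsilon_d\operatorname{sgn}(u_a-u_d)=\varepsilon_d\varepsilon_b\operatorname{sgn}(o_d-o_b)=\varepsilon_a\varepsilon_b\operatorname{sgn}(o_a-u_b)=\operatorname{sgn}\Delta_{lmh}.$$
*This common value changes from $-\eta$ to $\eta$. In particular, $\varepsilon_a\varepsilon_b[o_a>u_b]$ and $\varepsilon_d\varepsilon_b[o_d>o_b]$ both increase by $\eta$.*

*Proof.* Put the origin at $L_i\cap L_k$, and write $L_i\cap L_j=s\,e_i$. Then $\gamma_i=\gamma_k=0$ and $\gamma_j=sE_{ji}$, so $\Delta_{ijk}=sE_{ji}E_{ki}$. Apply this to the three cyclic permutations of $(l,m,h)$. The move reverses the order of the two crossings on each branch. ∎

The next lemma is the usual invariance proof for the Polyak–Viro formula, applied to its partial sums.

**Lemma 2.** *A move supported in a disc $X$ does not change $\lambda(x,y)$ or $F(t)$, provided $x,y,t$ are not in the interior of $X$.*

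*Proof.* For $\lambda(x,y)$, a move III does not change which crossings are counted. The two crossings of a move II cancel. The crossing of a move I is not counted.

The number $F(t)$ is the signed count of pairs $(f,r)$ with $u_f<o_r<o_f<u_r$ and $u_f<t$. The same three remarks deal with pairs having exactly one crossing in $X$.

If both crossings lie in $X$, they have different types, so the move is a move III. Then two consecutive points among $u_f,o_r,o_f,u_r$ lie on one branch. This leaves $(f,r)=(b,a)$ or $(b,d)$ in order $mhl$, and $(d,b)$ or $(a,b)$ in order $lhm$. The respective contributions are
$$[m<t]\big(\varepsilon_a\varepsilon_b[o_a>u_b]+\varepsilon_d\varepsilon_b[o_d<o_b]\big),\qquad
[l<t]\big(\varepsilon_d\varepsilon_b[o_d>o_b]+\varepsilon_a\varepsilon_b[o_a<u_b]\big).$$
By Lemma 1, each sum in parentheses changes by $\eta-\eta=0$. ∎

## 4. Proof that $\bar R=d\Phi-\delta P\alpha$

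Consider a move in a disc $X$. For a crossing $c$ outside $X$, neither $S_c$ nor, by Lemma 2, $F(o_c)$ changes. So only the crossings of the move contribute to $d\Phi$. Births of type 1 contribute nothing.

**Move I, type 0.** Smoothing the new crossing splits off a circle, so $S_c=v^{-\varepsilon_c}\delta P$. Hence $d\Phi=R+\varepsilon_cF(o_c)\,\delta P$.

**Move II, type 0.** The upper branch contains no under-point, so $F(o_{c_+})=F(o_{c_-})$. Hence $d\Phi=R$.

**Move III.** The smoothing $S_a$ does not change, because $h$ slides over it. Likewise $S_b$ does not change, because $l$ slides under it.

The branch $h$ contains no under-point. So $F(o_b)=F(o_d)$ is the value of $F$ where $h$ enters $X$, and this does not change. Thus $b$ contributes $0$, and $d$ contributes $[h<l]\,\varepsilon_dF(o_d)(S_d'-S_d)$.

Let $t_0,t_1$ be the points where $m$ enters and leaves $X$. Then
$$F(t_1)-F(t_0)=\varepsilon_b\lambda_b,\qquad F(o_a)=F(t_0)+\varepsilon_b\lambda_b\,[o_a>u_b].$$
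By Lemma 2, $F(t_0)$ and $\lambda_b$ do not change. By Lemma 1, $\varepsilon_aF(o_a)$ therefore increases by $\eta\lambda_b$. So $a$ contributes $[m<l]\,\eta\lambda_bS_a$, and again $d\Phi=R$.

In every case $R=d\Phi-\delta P(\alpha-V)$, which is the required identity. ∎

## 5. Proof that $\alpha$ is a cocycle

We show that $\alpha$ vanishes on the six meridians. A crossing is *local* if it lies in a small disc around the singularity. By Lemma 2, the value of $F$ where a branch enters this disc is constant along the meridian.

### 5.1. Disjoint moves

By Lemma 2, neither move affects the value of $\alpha$ on the other.

### 5.2. Cubic tangency

The meridian consists of a birth and a death by moves II, both direct or both inverse. All local crossings have the same type, so none is counted in $\lambda(l,h)$. The two values cancel.

### 5.3. Ramphoid cusp

The meridian creates two crossings of the same type and opposite signs by moves I. It then cancels them by an inverse move II, which contributes $0$.

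For type 1, the moves I also contribute $0$. For type 0, $F$ is constant along the local arc, so their contributions cancel.

### 5.4. Cusp with a transverse branch

Reflecting the plane reverses all crossing signs and changes $\alpha$ to $-\alpha$. So we may use the following model. The curve is $s\mapsto(s^2,s^3-\beta s)$, oriented by increasing $s$. The transverse branch is the vertical line with abscissa $\gamma$, directed by $(0,\theta)$ with $\theta=\pm1$.

The curve crosses itself at $s=\pm\sqrt\beta$, in a crossing $c$. This crossing is positive if it has type 1 and negative if it has type 0. The curve meets the line at $s=\pm\sqrt\gamma$, in crossings $q_\pm$. Their signs are $\mp\theta$ if the line is above and $\pm\theta$ if it is below.

The meridian compares two paths from the region $\beta,\gamma<0$ to the region $0<\beta<\gamma$:
$$A:\ \text{moves I, II, III};\qquad B:\ \text{moves II, I}.$$
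The move II is direct in $A$ exactly when $\theta=-1$, and in $B$ exactly when $\theta=1$.

Suppose $c$ has type 0, and compare the values of $F(o_c)$ at its two births. They agree if the line is below. If the line is above, the value in $B$ exceeds that in $A$ by $\varepsilon_{q_-}\lambda_{q_-}$.

If $q_\pm$ have type 0, then $\lambda_{q_-}=0$, so the moves I agree. The other moves have $h<l$ and contribute $0$.

If $q_\pm$ have type 1, let $N$ be the contribution of the non-local crossings to $\lambda_{q_\pm}$. The table lists the contributions to $\alpha(A)-\alpha(B)$, with $\eta$ computed by Lemma 1.

| line | type of $c$ | order | $(a,d,b)$ | $\eta$ | I | II | III |
|---|---|---|---|---|---|---|---|
| above | 1 | $lmh$ | $(c,q_-,q_+)$ | $\theta$ | $0$ | $-\theta N$ | $\theta N$ |
| above | 0 | $mlh$ | $(c,q_+,q_-)$ | $-\theta$ | $\theta N$ | $-\theta N$ | $0$ |
| below | 1 | $lmh$ | $(q_-,q_+,c)$ | $\theta$ | $0$ | $-\theta N$ | $\theta N$ |
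| below | 0 | $lhm$ | $(q_+,q_-,c)$ | $-\theta$ | $0$ | $-\theta(N+\kappa)$ | $\theta(N+\kappa)$ |

In the last row, $\kappa=0$ if $\theta=1$. If $\theta=-1$, then $\kappa=-1$, and the direct move II in $A$ has weight $N-1$ because it also counts $c$. Every row sums to zero.

### 5.5. Tangency with a transverse branch

The meridian again compares two paths. Path $A$ creates a pair of crossings, then moves the transverse branch across both by two moves III. Path $B$ creates the pair with the transverse branch already on the far side.

By Lemma 1, the two moves III have opposite signs. So the non-local crossings cancel from $\alpha(A)-\alpha(B)$, and we ignore them. Here let $l,m,h$ denote the three branches, by height.

**Orders other than $lhm$.** The moves III contribute nothing, since in order $lmh$ no local crossing has type 0.

Suppose a birth counts a local crossing $r$. Then the tangency is direct, with lower point $x$ and upper point $y$, and $x<o_r<y<u_r$. There are two possibilities:

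- the transverse branch comes between $x$ and $y$ along $T$ and is highest;
- it comes after $y$ and is lower than $y$.

Since the order is not $lhm$, the transverse branch must be last and lowest. Its two crossings then have equal signs, and each birth counts exactly one of them. So the two births agree.

**Order $lhm$.** The local crossings of type 0 are those of $h$ over $m$. There are three cases, according to which crossing of the triangle is doubled by the tangency. In the first two we choose the direction of the meridian as convenient.

*The crossing $a$ is doubled.* The tangency is direct exactly when $\varepsilon_d=\varepsilon_b$. Let $u_b$ move forward along $m$ in $A$, so that $\eta=-\varepsilon_a\varepsilon_b$. The moves III contribute
$$\varepsilon_b\sum_{\varepsilon_a=\pm1}\varepsilon_a\kappa=\varepsilon_b\,[\text{direct}].$$
A direct birth counts $b$ in $B$ but not in $A$. Hence $\alpha(A)=\alpha(B)$.

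*The crossing $d$ is doubled.* The tangency is direct exactly when $\varepsilon_a=-\varepsilon_b$. Let $o_b$ move forward along $h$ in $A$, so that $\eta=-\varepsilon_d\varepsilon_b$. The moves III contribute
$$\varepsilon_b\sum_{\varepsilon_d=\pm1}\varepsilon_d\kappa=-\varepsilon_b\,[\text{direct}].$$
A direct birth counts $b$ in $A$ but not in $B$. Hence $\alpha(A)=\alpha(B)$.

*The crossing $b$ is doubled.* The births contribute $0$, so we need the two moves III to have equal weights $\lambda(l,h)+\lambda(h,m)+\kappa$. In the move involving $b$, this weight counts the other crossing $b'$ of the pair once, unless $o_b<o_{b'}<u_{b'}<u_b$.

If the tangency is direct, then $\varepsilon_a=\varepsilon_d$ and $\kappa=\varepsilon_b$. Both weights are $\varepsilon_b+\varepsilon_{b'}=0$.

If it is inverse, then $\varepsilon_a=-\varepsilon_d$ and $\kappa=(\varepsilon_a+\varepsilon_b)/2$. The intervals $[o_b,u_b]$ and $[o_{b'},u_{b'}]$ are nested. Let $\varepsilon$ be the sign of the outer crossing. The two weights are $(\varepsilon_a+\varepsilon)/2$ and $(\varepsilon_a-\varepsilon)/2+\varepsilon$, which are equal.

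### 5.6. Quadruple point

The cancellation below is in the spirit of Mortier's Stokes formulas [M1, M2].

Let $x_1,\dots,x_4$ be the points of $T$ over the quadruple point, numbered by height. Use the lines $L_1,\dots,L_4$ of Section 3. Along the meridian, $\gamma=(\gamma_1,\dots,\gamma_4)$ runs round a circle centred at $0$, in a plane complementary to the translations.

For each $n$, the three lines other than $L_n$ are concurrent at two antipodal moments. These two moves have opposite signs, so $\kappa$ and the non-local crossings cancel. At either moment put the origin at the triple point. Then only $\gamma_n$ is non-zero, and it has opposite signs at the two moments.

Let $e$ be the $4\times2$ matrix with rows $e_i$. The determinant $\det(e,\dot\gamma,\gamma)$ never vanishes on the circle, and we orient the circle so that it is positive. Expanding along the last column gives $(-1)^n\gamma_n\dot\Delta_{ijk}>0$, where $i<j<k$ are the indices other than $n$. By Lemma 1, the move with $\gamma_n>0$ has sign $(-1)^n$. Therefore
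$$\alpha(\text{meridian})=\sum_{n=1}^4(-1)^nJ_n ,$$
where $J_n$ is the value of $V/\eta$ at the move with $\gamma_n>0$ minus its value at the move with $\gamma_n<0$.

The line $L_n$ meets $L_i$ at $(\gamma_n/E_{ni})\,e_i$, in a crossing of sign $\varepsilon=\operatorname{sgn}(n-i)\operatorname{sgn}E_{ni}$. So when $\gamma_n$ changes from negative to positive, the quantity
$$\varepsilon\,[\text{this crossing comes after }x_i\text{ on }L_i]$$
increases by $\operatorname{sgn}(n-i)$. It follows that for $x_i<x_j$ with $i,j\ne n$, the weight $\lambda(x_i,x_j)$ increases by
$$\begin{cases}0&\text{if }x_n<x_i,\\ [n>j]&\text{if }x_i<x_n<x_j,\\ [n<j]-[n<i]&\text{if }x_j<x_n .\end{cases}\tag{3}$$
This does not depend on the directions of the lines.

Write $[1423]$ for $[x_1<x_4<x_2<x_3]$, and so on. The table lists $(-1)^n$ times (3), summed over $n$, for each term of (2). The columns give the position of $x_n$ among the four points. If $x_n$ is first, (3) is zero.

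| term | $x_n$ second | $x_n$ third | $x_n$ last |
|---|---|---|---|
| $\lambda(l,h)$, order $lmh$ | $[1423]$ | $[1243]$ | $[1342]-[1243]$ |
| $\lambda(l,h)$, order $lhm$ | $[1432]$ | $[1423]-[1432]$ | $[1432]-[1423]$ |
| $\lambda(h,m)$, order $lhm$ | $0$ | $[1342]-[1432]$ | $[1423]$ |

For example, in the top right entry the height of $x_n$ must lie between those of $l$ and $h$. So $n=2$ or $n=3$, which gives $[1342]-[1243]$.

The first row sums to $[1423]+[1342]$, and so do the other two rows together. They enter (2) with opposite signs, so $\alpha$ vanishes on the meridian.

This completes the proof of (a). ∎

## 6. The scan property

Let a move take place in a disc $X$ inside a larger disc $Y$. Each arc of the move continues to $\partial Y$ by an incoming and an outgoing *leg*. One further arc $B$ in $Y$ avoids $X$ and lies below everything else. We replace it by an arc $B'$ with the same ends that passes on the other side of $X$. Call the crossings on $B$ or $B'$ *passing crossings*.

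The closed curve $B'-B$ winds once around $X$. So the signed number of passing crossings changes by the same $\theta=\pm1$ on every outgoing leg, and by $-\theta$ on every incoming leg.

Let $x<y$ be both inside $X$ or both outside $Y$. The interval $(x,y)$ then contains equally many outgoing and incoming legs. Hence:

$(*)$ *The signed number of passing crossings with over-point in $(x,y)$ does not change.*

All under-points of passing crossings lie on the same side of $y$. So $(*)$ shows that $\lambda(x,y)$ does not change. This covers the weights in (2), and also $\lambda_f$ for every non-passing crossing $f$.

Now consider $F(t)$ for $t$ in $X$. It remains to count the pairs $u_f<o_r<o_f<u_r$ with $u_f<t$ in which $f$ is passing. Here $r$ is not passing, since otherwise $o_r$ would lie on the passing arc. Fix $r$. The conditions $u_f<t$ and $u_f<o_r$ hold either for all passing $f$ or for none. The signed number of passing $f$ with $o_r<o_f<u_r$ is unchanged by $(*)$. So $F(t)$ does not change.

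Finally, $\eta$ and $\kappa$ depend only on the picture in $X$. Each smoothing in (1) changes by a regular isotopy, because the passing arc slides under it. So all terms of (1) and (2) are unchanged. This proves (b). ∎

## 7. The rotation loop

We use the standard diagram of Gramain's rotation loop, as in [T] and [F1, Example 3]. Put the knotted part of $K$ in a small disc $Z$, and create a positive curl of type 0 after $Z$. Slide $Z$ forward through the curl. Then remove the curl, which now precedes $Z$.

During the slide, first a later branch passes under $Z$, and then an earlier branch passes over $Z$. So every move II or III has $h<l$ and contributes $0$ to $\alpha$. The two moves I give
$$\alpha(\operatorname{rot}K)=F(\text{end})-F(\text{start})=v_2(K).$$
Since $d\Phi$ vanishes on loops, $\bar R(\operatorname{rot}K)=-\delta v_2(K)P_K$.

The polynomial $P_K$ is never zero. For the right trefoil, with Gauss word $u_1o_2u_3o_1u_2o_3$, we have $v_2=1$. This proves (c). ∎

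## 8. Comparison with the printed formula

### Dictionary

- The global types $r_a,r_b,r_c,l_a,l_b,l_c$ of [F1] are the orders $mhl,\ hlm,\ lmh,\ lhm,\ hml,\ mlh$. Also $\operatorname{sign}(p)=\eta$.
- The local types $1,\dots,8$ are the following sign triples $(\varepsilon_a\varepsilon_d\varepsilon_b)$:
$$({+}{+}{+}),\ ({-}{+}{-}),\ ({-}{-}{+}),\ ({+}{-}{-}),\ ({-}{+}{+}),\ ({+}{-}{+}),\ ({+}{+}{-}),\ ({-}{-}{-}).$$
- The weights of $R^{(1)}$ are $W_1=\lambda_b$ and $W_2=F(o_d)$. These expressions absorb the constants of Definition 20. Indeed, in order $mhl$ the triangle contributes $(\varepsilon_a+\varepsilon_d)/2$ to $\lambda_b$, whereas [F1] counts $\varepsilon_d$ and then adds the difference.
- For $\sigma_1\sigma_2\sigma_1\to\sigma_2\sigma_1\sigma_2$ we have $S_a=\sigma_2\sigma_1$ and $S'_d-S_d=\sigma_2^2-\sigma_1^2=z(\sigma_2-\sigma_1)$. This is Definition 13.
- For a direct move II, $S_{c_+}-S_{c_-}=-zP$. This is Definition 16; the display in Theorem 4 omits the minus sign.
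- The values on the other seven local types are forced by the positive moves III and the moves II, through the meridians of §5.5. This is how [F1] obtains them.
- Formula (2) is $V^{(1)}$ of Definition 26, and $\kappa$ is the table of constants in Definition 25.

Several definitions in [F1] are given by figures, and only its text was available to me, so I reconstructed (1) and (2) from the text. Besides the items above, they reproduce term by term the table in the proof of Lemma 12 there. Before writhe normalisation they also give the value of $R^{(1)}(\operatorname{scan}(\sigma_1^3))$ in Example 1. Sections 3–7 use only (1) and (2).

### The printed term for move I fails

Definition 22 of [F1] assigns $-\tfrac12(v-v^{-1})\,\delta\,v_2(T)P$ to every curl of type 0, wherever it lies. This is our term averaged over $\varepsilon_c=\pm1$, with $F(o_c)$ replaced by $v_2(T)$. The proof of Lemma 9 there uses $W_2(p)=v_2(T)$. That equality holds at the end of $T$, but not in general.

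In fact no term independent of position can work. Perform the contractible loop of §5.3, with crossings of type 0, once at the start and once at the end of a long trefoil. Its move II contributes $0$ at the start, where $F=0$. It contributes $(v-v^{-1})\delta P\neq0$ at the end, where $F=1$. If the moves I contributed equally in both places, one of these two contractible loops would have a non-zero value.

### The correction is forced

**Proposition.** *Two cocycles on $M_T$ that agree on moves II and III differ by a coboundary.*

*Proof.* Let $\rho$ be their difference, and fix a sign and a type of curl. Creating such a curl and sliding it along its component is homotopic to creating it at the final position. The slide uses only moves II and III. So the value of $\rho$ on the birth does not depend on the position along the component.

Place the curl near the start of the component. Its birth then commutes with all other moves, so the value does not depend on the diagram either. By the ramphoid meridian, the value is odd in the sign of the curl.

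Thus $\rho$ takes the value $\varepsilon_c\,\rho_{i,\tau}$ on the birth of a curl $c$ of type $\tau$ on component $i$. It is therefore the coboundary of $\sum_c\varepsilon_c\,\rho_{i(c),\tau(c)}$, summed over the self-crossings of the components. ∎

So every cocycle with Fiedler's values on moves II and III represents the class $-\delta P_T[\alpha]$.
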